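\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\dd}{\,d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Optimal constants in the EMN and Krasikov inequalities]
{Optimal Constants in the Erd\'elyi--Magnus--Nevai and Krasikov Inequalities
for Jacobi Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33C45; Secondary 33C10, 41A17, 42C05}
\keywords{Jacobi polynomials, Bernstein-type inequality, sharp constants,
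functions of the second kind, Airy function}

\begin{document}

\begin{abstract}
For $\alpha,\beta\ge-1/2$, let $M_n$ be the maximum over $[-1,1]$ of
$(1-x)^{\alpha+1/2}(1+x)^{\beta+1/2}p_n^{(\alpha,\beta)}(x)^2$, where
$p_n^{(\alpha,\beta)}$ is the orthonormal Jacobi polynomial. With
$S=\alpha+\beta+1$, we prove for all degrees and parameters that
\[
 \max_{\mathbb R}\Ai^2<
 \frac{M_n}{\max\{1,S^{1/3},S^{1/2}(n+1)^{-1/6}\}}\le\frac2\pi ,
\]
and that both constants, $0.2869\ldots$ and $0.6366\ldots$, are best possible.
Bai and Li recently obtained the upper bound with the constant
$1.44\cdot10^{10}$. Our upper bound implies their sharp-constant conjecture, and
the lower bound shows that the order predicted by Krasikov is exact everywhere.
We also find the best constant, approximately $0.7213$, in the
Erd\'elyi--Magnus--Nevai inequality in its original form.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

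Let $\alpha,\beta\ge-1/2$, and let $p_n^{(\alpha,\beta)}$, $n\in\Nzero$, be the
orthonormal polynomials of the weight $w(x)=(1-x)^\alpha(1+x)^\beta$ on
$[-1,1]$. We study
\[
 F_{n,\alpha,\beta}(x)=(1-x^2)^{1/4}w(x)^{1/2}\bigl|p_n^{(\alpha,\beta)}(x)\bigr|,
 \qquad
 M_n(\alpha,\beta)=\max_{-1\le x\le1}F_{n,\alpha,\beta}(x)^2,
\]
with $F_{n,\alpha,\beta}$ extended to $x=\pm1$ by continuity. Erd\'elyi, Magnus
and Nevai \cite{EMN} showed that
$M_n\le\frac{2e}\pi(2+\sqrt{\alpha^2+\beta^2})$, and conjectured that
\begin{equation}\label{eq:EMN}
 M_n(\alpha,\beta)\le C\max\{1,(\alpha^2+\beta^2)^{1/4}\}
\end{equation}
for some absolute $C$. We call \eqref{eq:EMN} the EMN inequality. A finer
conjecture of Krasikov \cite[Conj.~2]{KrasikovEMN} takes the degree into account.
In the form given to it in \cite{BaiLi}, it reads $M_n\le C\,\Phi_n(S)$, where
\[
 S=\alpha+\beta+1,\qquad
 \Phi_n(S)=\max\Bigl\{1,\,S^{1/3},\,\frac{S^{1/2}}{(n+1)^{1/6}}\Bigr\}.
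\]
In this paper we determine the supremum and the infimum of $M_n/\Phi_n(S)$, and
the least constant in \eqref{eq:EMN}.

\subsection*{What was known}
Krasikov \cite[Thm.~2]{KrasikovUpper} obtained
$M_n<3\alpha^{1/3}(1+\alpha/n)^{1/6}$ for $n\ge6$ and
$\alpha\ge\beta\ge(1+\sqrt2)/4$, and treated $\alpha=\beta$ in
\cite{KrasikovEMN}. On the square $|\alpha|,|\beta|\le1/2$ there is the
Bernstein-type inequality of Chow, Gatteschi and Wong \cite{CGW}, which is
asymptotically sharp as $n\to\infty$. The whole parameter range was first covered
by Bai and Li \cite[Thm.~1.1]{BaiLi}, who settled both conjectures by proving
\begin{equation}\label{eq:BL}
 M_n(\alpha,\beta)\le C_*^2\,\Phi_n(S),\qquad C_*=1.2\cdot10^5 .
\end{equation}
They gave lower bounds along particular families, but left open whether
$\Phi_n(S)$ is the true order throughout. For the weaker, degree-free estimate
they conjectured the sharp form \cite[Conj.~11.1]{BaiLi}
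\begin{equation}\label{eq:BLconj}
 F_{n,\alpha,\beta}(x)\le\sqrt{2/\pi}\,\max\{1,S^{1/4}\}.
\end{equation}
The constant in \eqref{eq:EMN} was investigated numerically by Gautschi
\cite{Gautschi}, whose computations suggested the value $0.66198\ldots$.

Among neighbouring results we mention Krasikov's two-sided bounds, sharp up to a
constant factor, for the maxima of Hermite functions \cite{KrasikovHermite}, and
Li's proof \cite{LiKKT} of the Koornwinder--Kostenko--Teschl conjecture. The
latter concerns the weighted polynomial without the factor $(1-x^2)^{1/4}$.

\subsection*{Results}
Let $-\xi$ be the largest zero of $\Ai'$, and put
\[
 \cA=\Ai(-\xi)=\max_{\mathbb R}|\Ai|=0.53565\ldots,\qquad \xi=1.01879\ldots.
\]

\begin{theorem}[Optimal two-sided envelope]\label{thm:main}
Let $n\in\Nzero$, $\alpha,\beta\ge-1/2$ and $a=\max\{\alpha,\beta\}+\frac12$. Then
\begin{equation}\label{eq:main}
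 \cA^2\,\Phi_n(S)\;<\;M_n(\alpha,\beta)\;\le\;\frac2\pi\,\Phi_n(a)
 \;\le\;\frac2\pi\,\Phi_n(S).
\end{equation}
The ratio $M_n(\alpha,\beta)/\Phi_n(S)$ has maximum $2/\pi$ and infimum $\cA^2$.
\end{theorem}

Thus the best constant in \eqref{eq:BL} is $C_*=\sqrt{2/\pi}$. Moreover, $\max_xF$
always lies between $0.535\,\Phi_n(S)^{1/2}$ and $0.798\,\Phi_n(S)^{1/2}$. As
$\Phi_n(S)\le\max\{1,S^{1/2}\}$, we have the following consequence.

\begin{corollary}[Bai--Li conjecture]
Inequality \eqref{eq:BLconj} holds for all $n\in\Nzero$, $\alpha,\beta\ge-1/2$
and $x\in[-1,1]$.
\end{corollary}

The original normalisation \eqref{eq:EMN} has a different extremal case, and its
constant exceeds the value suggested in \cite{Gautschi}.

\begin{theorem}[Sharp EMN constant]\label{thm:EMN}
The least $C$ for which \eqref{eq:EMN} holds for all $n\in\Nzero$ and
$\alpha,\beta\ge-1/2$ is
\[
 C_0=\frac{\Gamma\bigl(\frac32+\frac{\sqrt3}2\bigr)}
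 {\sqrt\pi\,\Gamma\bigl(1+\frac{\sqrt3}2\bigr)}\approx0.7213 .
\]
Equality holds for $n=0$, $\alpha=\sqrt3/2$, $\beta=-1/2$.
\end{theorem}

\subsection*{Method}
In a trigonometric variable, the weighted polynomial is the real part of a
function of the second kind $\Psi$, which decays along vertical rays and has an
explicit Wronskian. An energy identity on one such ray bounds $|\Psi|$ by the WKB
amplitude, with no error term. The upper bound then depends only on how close a
critical point can come to a turning point. This is controlled by two
inequalities that express the reality of the zeros. For the lower bound we compare
$\Psi$, on the same ray, with an Airy function, and locate the first critical
point with an Airy test function.

Several ingredients have a history. Bounding an oscillatory solution by a modulus
is the idea behind Nicholson-type formulas, developed for Jacobi functions by
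Durand; see \cite{CohlDurand}. Laguerre-type inequalities and Sonin's function are
the tools with which Krasikov locates extrema in
\cite{KrasikovHermite,KrasikovUpper,KrasikovEMN}, and a reduction to the first
maximum also appears in \cite{LiKKT}. We use none of the estimates of these papers
or of \cite{BaiLi}.

\subsection*{Organisation}
Notation and the case $n=0$ occupy \S\ref{sec:norm}. The function $\Psi$ is
introduced in \S\ref{sec:second}, where the square $|\alpha|,|\beta|\le1/2$ is
settled. The critical-point estimates of \S\ref{sec:critical} yield the upper
bound in \S\ref{sec:upper}. The Airy comparisons of \S\ref{sec:airy} yield the
lower bound in \S\ref{sec:lower}. Theorem~\ref{thm:EMN} is proved in
\S\ref{sec:EMN}.

\section{Normalisation and degree zero}\label{sec:norm}

Since $M_n(\alpha,\beta)=M_n(\beta,\alpha)$, we assume $\alpha\ge\beta$ and put
\[
 a=\alpha+\tfrac12,\qquad b=\beta+\tfrac12,\qquad S=a+b,\qquad L=2n+S .
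\]
Write $p_n=p_n^{(\alpha,\beta)}$, $x=\cos2t$ with $0<t<\pi/2$, and
\[
 \Omega(t)=2^{S/2}\sin^at\,\cos^bt,\qquad u(t)=\Omega(t)\,p_n(\cos2t).
\]
Then $|u(t)|=F_{n,\alpha,\beta}(x)$ and $\int_0^{\pi/2}u^2\dd t=\frac12$. In
particular,
\begin{equation}\label{eq:trivial}
 M_n\ge1/\pi>\cA^2 .
\end{equation}
Jacobi's equation takes the form \cite[\S4.24]{Szego}
\begin{equation}\label{eq:ode}
 u''+Qu=0,\qquad Q(t)=L^2-a(a-1)\csc^2t-b(b-1)\sec^2t .
\end{equation}

\begin{lemma}[Degree zero]\label{lem:zero}
Put $D(a)=\Gamma(a+1)/(\sqrt\pi\,\Gamma(a+\frac12))$. Then
$0<D'(a)/D(a)<1/(2a)$ for $a>0$, and
\begin{equation}\label{eq:zero}
 \sqrt{\frac S{2\pi}}\le M_0\le D(a)\exp\Bigl(-\int_0^b\!\!\int_b^a
 \frac{\dd t\dd s}{(s+t)(2s+2t+1)}\Bigr).
\end{equation}
Consequently \eqref{eq:main} holds for $n=0$.
\end{lemma}

\begin{proof}
Let $\psi=\Gamma'/\Gamma$. We use the standard inequalities
$0<\psi'(y+\frac12)<1/y$ and $\psi(y+1)<\log y+1/(2y)$, valid for $y>0$. The first
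gives the claim on $D'/D=\psi(a+1)-\psi(a+\frac12)$. For
$\ell(y)=\log\Gamma(y+1)+y-y\log y$ they give
\[
 \ell'(y)<\frac1{2y},\qquad \ell''(y)<-\frac1{y(2y+1)} .
\]
Maximising $\Omega$, as in \cite[Lemma~4.2]{BaiLi}, and applying the duplication
formula, we find (with $0^0=1$)
\[
 M_0=\frac{\Gamma(S+1)\,a^ab^b}{\Gamma(a+\frac12)\Gamma(b+\frac12)S^S}
 =\frac1\pi\,e^{\ell(S)+\ell(a)-\ell(2a)+\ell(b)-\ell(2b)} .
\]
The lower bound in \eqref{eq:zero} follows from $e^{\ell(S)}\ge\sqrt{2\pi S}$ and
$\ell(2y)-\ell(y)\le\frac12\log2$. For $b=0$ we have $M_0=D(a)$. Hence in general
\[
 \log\frac{M_0}{D(a)}=\ell(a+b)-\ell(a)+\ell(b)-\ell(2b)
 =\int_0^b\!\!\int_b^a\ell''(s+t)\dd t\dd s,
\]
which gives the upper bound. Finally $D(1)=2/\pi$, so
$D(a)\le\frac2\pi\max\{1,\sqrt a\}=\frac2\pi\Phi_0(a)$. Together with
\eqref{eq:trivial} and $(2\pi)^{-1/2}>\cA^2$, this proves \eqref{eq:main} for
$n=0$.
\end{proof}

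In \S\S\ref{sec:second}--\ref{sec:airy} we assume $n\ge1$.

\section{The function of the second kind and the low-parameter square}
\label{sec:second}

On the half-strip $\Sigma=\{0<\re z<\pi/2,\ \im z>0\}$, which $\cos2z$ maps
conformally onto the lower half-plane, define
\[
 \Psi(z)=\frac{\sin2z}{\pi i\,\Omega(z)}\,q(\cos2z),\qquad
 q(x)=\int_{-1}^1\frac{p_n(y)w(y)}{x-y}\dd y,
\]
with principal powers in $\Omega$. The function $q/w$ solves Jacobi's equation
\cite[\S4.61]{Szego}. Therefore $\Psi$ solves \eqref{eq:ode} and continues
analytically across $(0,\pi/2)$. On that interval $\re\Psi=u$, because
$\im q(x-i0)=\pi p_n(x)w(x)$.

By orthonormality, $p_n(x)q(x)=x^{-1}+O(x^{-2})$ at infinity. It follows that
$e^{-iLz}\Psi$ and $e^{iLz}u$ are holomorphic functions of $e^{2iz}$ near $0$,
and that their product tends to $1/\pi$ as $\im z\to\infty$. Evaluating the
constant Wronskian in this limit gives $u\Psi'-u'\Psi=2iL/\pi$. Thus
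\begin{equation}\label{eq:wronskian}
 \im\bigl(\overline\Psi\Psi'\bigr)=2L/\pi\qquad\text{on }(0,\pi/2).
\end{equation}

\begin{lemma}[Energy estimate]\label{lem:energy}
Let $f\not\equiv0$ solve $f''=Pf$ on $[0,\infty)$, where $\re P\ge\kappa^2$ and
$\kappa>0$. Suppose that $f$ and $f'$ decay exponentially. Then $f$ has no zeros,
\[
 \re(-f'/f)\ge\kappa,\qquad\text{and}\qquad|f(s)|\le|f(0)|e^{-\kappa s}.
\]
In particular, if $0<t<\pi/2$ and $\re Q(t+is)\ge\kappa^2$ for all $s\ge0$, then
\begin{equation}\label{eq:amplitude}
 u(t)^2\le|\Psi(t)|^2\le\frac{2L}{\pi\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
 -\re\bigl(\overline ff'\bigr)(s)=\int_s^\infty\bigl(|f'|^2+\re P\,|f|^2\bigr)
 \ge2\kappa\int_s^\infty|ff'|\ge\kappa|f(s)|^2 ,
\]
and the first integral is positive. This proves the assertions on $f$. For
$f(s)=\Psi(t+is)$ we have $P(s)=Q(t+is)$, and the left side at $s=0$ is $2L/\pi$
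by \eqref{eq:wronskian}.
\end{proof}

\begin{proposition}[The square]\label{prop:square}
If $a\le1$, then $L/(\pi(n+1))\le M_n\le2/\pi$, and \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
The function $G=2u\Psi-\Psi^2$ is holomorphic in $\Sigma$ and equals $|\Psi|^2$ on
$(0,\pi/2)$. As a function of $x=\cos2z$, it therefore extends by reflection to
the plane slit along $(-\infty,-1]$ and $[1,\infty)$. It is bounded near $x=\pm1$:
the exponents $a,1-a$ and $b,1-b$ of \eqref{eq:ode} are nonnegative, and a
logarithm occurs only with the exponent $1/2$. At infinity
$G=2/\pi+O(1/|x|)$, since $\Psi^2=O(|x|^{-L})$.

On the vertical sides of $\Sigma$ the functions $q$ and
$u\Psi=p_nq\sin2z/(\pi i)$ are real, while
\[
 -\Psi^2=\pi^{-2}2^{2-S}q^2\sin^{2-2a}z\,\cos^{2-2b}z .
\]
This is a nonnegative multiple of $e^{i\pi(1-a)}$ on $\re z=0$, and of
$e^{-i\pi(1-b)}$ on $\re z=\pi/2$. So $\im G(y-i0)$ is nonnegative for $y>1$ and
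nonpositive for $y<-1$. Cauchy's formula gives, for $-1<x<1$,
\[
 u^2\le G(x)=\frac2\pi-\frac1\pi\int_{|y|>1}\frac{\im G(y-i0)}{y-x}\dd y
 \le\frac2\pi .
\]

For the lower bound, consider one of the $n+1$ nodal intervals of $u$, and let
$t_*$ maximise $|u|$ on its closure. Then $u'(t_*)=0$. (An endpoint of
$[0,\pi/2]$ can occur only if the corresponding exponent in $\Omega$ vanishes,
and then $u$ is smooth and even about it.) Since $Q\ge L^2$, Sturm comparison
shows that the interval lies in $|t-t_*|\le\pi/(2L)$, and that
$u^2\le M_n\cos^2L(t-t_*)$ on it. Summing over the intervals gives
$\frac12\le(n+1)M_n\pi/(2L)$.

If $S\le1$, the lower bound in \eqref{eq:main} is \eqref{eq:trivial}. If
$1\le S\le2$, then $M_n\ge3/(2\pi)>2^{1/3}\cA^2\ge\cA^2\Phi_n(S)$.
\end{proof}

\section{Critical-point estimates}\label{sec:critical}

In \S\S\ref{sec:critical}--\ref{sec:airy} we assume $a>1$. Put
\[
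 A=a(a-1),\qquad B=\max\{b(b-1),0\},\qquad c=\max\{b(1-b),0\},
\]
so that
\[
 Q=L^2-U+c\sec^2t,\qquad U=A\csc^2t+B\sec^2t .
\]
With $K=(\sqrt A+\sqrt B)^2$ and $\Lambda=\sqrt A\csc^2t+\sqrt B\sec^2t$, direct
computation gives
\begin{equation}\label{eq:Uid}
 \begin{gathered}
 U-K=(\sqrt A\cot t-\sqrt B\tan t)^2,\qquad
 U'=-2\Lambda(\sqrt A\cot t-\sqrt B\tan t),\\
 U''-2U=6(A\csc^2t\cot^2t+B\sec^2t\tan^2t).
 \end{gathered}
\end{equation}
These identities imply
\begin{equation}\label{eq:Uineq}
 U'^2\ge4U^2(U-K)/A,\qquad U''-2U\ge6U(U-K)/A .
\end{equation}
The first follows from $\sqrt A\,\Lambda\ge U$. With $\nu=\sqrt{B/A}\le1$ and
$T=\tan^2t$, the second reads $1+\nu^2T^3\ge(1+\nu^2T)(1-\nu T)^2$. It holds
because $1+(\nu T)^3\ge(1+\nu T)(1-\nu T)^2$.

Let $x_1,\dots,x_n$ be the zeros of $p_n$. A subscript $x$ denotes differentiation
in $x$, so that
\begin{equation}\label{eq:logder}
 \frac{u_x}u=\sum_{i=1}^n\frac1{x-x_i}-\frac a{2(1-x)}+\frac b{2(1+x)} .
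\end{equation}

\begin{lemma}\label{lem:laguerre}
At every critical point $t\in(0,\pi/2)$ of $u$,
\begin{equation}\label{eq:laguerre}
 \kappa^2:=L^2-U(t)\ge\frac{2L^2}{a+1}\ge2L .
\end{equation}
\end{lemma}

\begin{proof}
At a critical point, $Q=-4(1-x^2)(u_x/u)_x$ and
$2\sqrt{1-x^2}\sum(x-x_i)^{-1}=a\cot t-b\tan t$. By \eqref{eq:logder} and the
Cauchy--Schwarz inequality,
\[
 Q\ge2a\cot^2t+2b\tan^2t+(a\cot t-b\tan t)^2/n .
\]
After rearrangement this becomes
\[
 a\Bigl(a+1+\frac an\Bigr)\csc^2t+b\Bigl(b+1+\frac bn\Bigr)\sec^2t
 \le L^2+\frac{SL}n .
\]
Since $b\le a$, the left side is at least $(a+1+a/n)U/(a-1)$. Since
$S/L\le a/(a+1)$, the right side is at most $(a+1+a/n)L^2/(a+1)$. Thus
$U\le L^2(a-1)/(a+1)$, and it remains to note that $L\ge a+1$.
\end{proof}

From now on, $\kappa>0$ is defined by \eqref{eq:laguerre} at the critical point
under consideration. Let $t_1$ be the first critical point in $(0,\pi/2)$. It
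precedes all interior zeros of $u$, so $0<x-x_i<1+x$ there, and
\eqref{eq:logder} gives
\begin{equation}\label{eq:t1}
 \tan^2t_1<\frac a{b+2n},\qquad
 c\sec^2t_1\le\frac{cL}{b+2}\le\frac L9\le\frac{\kappa^2}{18}.
\end{equation}
Call a critical point \emph{admissible} if $b\ge1$, or if $b<1$ and the point is
$t_1$. At an admissible point put $\vartheta=\kappa^2/Q$. Then $\vartheta=1$ if
$b\ge1$, and in all cases
\begin{equation}\label{eq:theta}
 18/19\le\vartheta\le1,\qquad\vartheta^3>5/6 .
\end{equation}

\begin{lemma}\label{lem:ray}
The maximum of $u^2$ is attained at an admissible point. At every admissible point
$t$ we have $\re Q(t+is)\ge\kappa^2$ for $s\ge0$, so that \eqref{eq:amplitude}
holds.
\end{lemma}

\begin{proof}
For $b\ge1$ the first claim is clear, as $u$ vanishes at both endpoints. For
$b<1$ the function $Q$ is increasing and $Q(t_1)>0$. Sonin's function
$u^2+u'^2/Q$ has derivative $-Q'u'^2/Q^2$, so it decreases on $[t_1,\pi/2)$, and
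the maximum is at $t_1$.

Since $|\sin(t+is)|\ge\sin t$ and $|\cos(t+is)|\ge\cos t$, we have
$|U(t+is)|\le U(t)$. This proves the second claim if $c=0$. Let $c>0$, so that
$B=0$ and $t=t_1$. With $T=\cosh2s$ and $x=\cos2t$,
\begin{align*}
 \csc^2t-\re\csc^2(t+is)&=\frac{2(T-1)(T+1-x-x^2)}{(1-x)(T-x)^2}
 \ge\frac{2(T-1)}{(T-x)^2},\\
 \re\sec^2(t+is)&=\frac{2(1+xT)}{(T+x)^2}\ge-\frac{2(T-1)}{(T+x)^2}.
\end{align*}
If $x\ge0$, both left sides are nonnegative and we are done. If $x<0$, then
$1\le(T-x)/(T+x)\le\tan^2t<a/2$ by \eqref{eq:t1}. In this case $a>2$, so
$A>a^2/2>c\,(T-x)^2/(T+x)^2$, and the claim follows again.
\end{proof}

\begin{lemma}[Schwarzian inequality]\label{lem:schwarz}
At every admissible point,
\begin{equation}\label{eq:schwarz}
 \kappa^2\ge\vartheta^3\Bigl(\frac{3U'^2}{4\kappa^4}
 +\frac{U''-2U}{\kappa^2}\Bigr)-\frac{2U}{\kappa^2}+3 .
\end{equation}
\end{lemma}

\begin{proof}
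By \eqref{eq:logder},
\[
 R:=(1-x^2)\frac{u_x}u=\sum_{i=1}^n\frac{1-x_i^2}{x-x_i}-\frac L2x+\text{const}.
\]
Hence $R_x<0$, and Cauchy--Schwarz gives $R_xR_{xxx}\ge\frac32R_{xx}^2$. In other
words, the Schwarzian derivative $\{R,x\}$ is nonnegative. Put
$d=\cot t-\tan t$. By the chain rule,
\[
 \{R,t\}\ge\{x,t\}=-4-\tfrac32d^2 .
\]
Now $R=-\frac12\rho\sin2t$, where $\rho=u'/u$ satisfies $\rho'=-Q-\rho^2$. At a
critical point $\rho=0$, $\rho'=-Q$, $\rho''=-Q'$ and $\rho'''=-Q''-2Q^2$, whence
\[
 \{R,t\}=2Q+\frac{Q''-3dQ'}Q-\frac{3Q'^2}{2Q^2}-12-6d^2 .
\]
The function $V=L^2-Q$ satisfies $3dQ'=V''-8V$. Therefore
\[
 Q\ge\frac{3Q'^2}{4Q^2}+\frac{V''-4V}Q+4+\frac94d^2 .
\]
Since $Bc=0$, we have $|Q'|\ge|U'|$. Also $c\sec^2t\le Q/19$ and
$\tan^2t\le d^2+2$, so
\[
 V''-4V=U''-4U-c\sec^2t\,(6\tan^2t-2)\ge U''-4U-\tfrac6{19}(d^2+2)Q .
\]
Thus $Q\ge3U'^2/(4Q^2)+(U''-2U)/Q-2U/Q+64/19$. Multiply by $\vartheta$, and use
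\eqref{eq:theta} and $U''\ge2U$.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
If $n\ge1$ and $a>1$, then
\[
 M_n\le\frac2\pi\min\Bigl\{\sqrt{\tfrac{a+1}2},\ \Phi_n(a)\Bigr\}.
\]
\end{theorem}

\begin{proof}
Take an admissible point at which $u^2=M_n$, and put $r=U/\kappa^2$. Then
$L^2/\kappa^2=1+r$. By Lemmas~\ref{lem:laguerre} and~\ref{lem:ray},
\[
 M_n\le\frac2\pi\sqrt{1+r},\qquad 1+r\le\frac{a+1}2 .
\]
Define $s>1$ and $m\ge1$ by $s^3=\min\{a,n+1\}$ and $a=ms^3$. Then
$\Phi_n(a)^2=a/s=ms^2$. Suppose, for a contradiction, that $1+r>ms^2$.

We then have $s>2a/(a+1)\ge2s^3/(s^3+1)$, that is, $(s-1)(s^2-s-1)>0$. Hence
\begin{equation}\label{eq:golden}
 s>(1+\sqrt5)/2 .
\end{equation}
In particular $n\ge4$, and both $a$ and $n$ are at least $s^3-1>2s$. So
$s/a+s/n<1$, which gives
\[
 \frac U{L^2}>1-\frac sa>\frac a{a+n}.
\]
We claim that
\begin{equation}\label{eq:KU}
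 \vartheta^3\Bigl(1-\frac KU\Bigr)\ge\frac1{m+1},
 \qquad\text{and hence}\qquad\frac AU\le\frac KU\le\frac m{m+1}.
\end{equation}
Note that $a\le m(n+1)\le\frac32mn$. If $b\ge1$, then $\vartheta=1$,
$K\le(1-1/a)S^2$ and $S/L\le a/(a+n)$, so that
\[
 \frac KU\le\frac{a-1}{a+n}\le\frac a{a+n+1}\le\frac m{m+1}.
\]
If $b<1$, then $K=A$ and
\[
 \frac KU\le\frac{a(a+n)}{(a+2n)^2}\le\frac a{a+3n}\le\frac m{m+2}.
\]
Since $\frac56\cdot\frac2{m+2}\ge\frac1{m+1}$, the claim holds in this case too.

Insert \eqref{eq:Uineq} in \eqref{eq:schwarz} and multiply by $A/\kappa^2=Ar/U$.
The result is
\[
 A\ge\vartheta^3\Bigl(1-\frac KU\Bigr)(3r^3+6r^2)-\frac AU\,r(2r-3).
\]
By \eqref{eq:golden}, $r>ms^2-1>\frac32m$. Therefore \eqref{eq:KU} yields
\[
 (m+1)A\ge H(r):=3r^3+6r^2-mr(2r-3).
\]
The function $H$ is increasing on $[m,\infty)$, and $A=m^2s^6-ms^3$. Consequently
\begin{align*}
 0&\ge H(ms^2-1)-(m+1)A\\
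 &=2m^3(s^6-s^4)-m^2(s^6+3s^4-s^3-7s^2)+m(s^3-3s^2-5)+3\\
 &\ge m^2\bigl[(s^2-2)(s^4-3s^2+1)+s^3-4\bigr].
\end{align*}
In the last step we used $m^3\ge m^2$, $s^3-3s^2\ge-4$ and $3-9m\ge-6m^2$. The
bracket is positive by \eqref{eq:golden}, which is a contradiction.
\end{proof}

\section{Two comparisons with the Airy function}\label{sec:airy}

We now work at the first critical point, so that $\kappa^2=L^2-U(t_1)$. If $B>0$,
then $\tan^2t_1<a/b\le\sqrt{A/B}$. By \eqref{eq:Uid}, we therefore have $U'<0$
and $U>K$ on $(0,t_1]$, and this is also true if $B=0$. Put
\[
 j=\frac{U'(t_1)^2}{\kappa^6},\qquad h=\frac{U''(t_1)}{\kappa^4},\qquad
 j_0=\xi^{-3}=0.9456\ldots.
\]
Besides $\xi$ and $\cA$, we need the value $\Bi(-\xi)=0.09284\ldots$. Define
$\sigma$ by
\begin{equation}\label{eq:sigma}
 \sigma j_0=1-4\pi\xi^2\cA\Bi(-\xi)=0.351\ldots,\qquad\text{so that}\quad
 0.37<\sigma<\tfrac38 .
\end{equation}
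Finally, set
\[
 Z=\tfrac34h+\sigma(j-j_0),\qquad
 \delta=\begin{cases}0,&b\ge1,\\1/6,&b<1.\end{cases}
\]

\begin{lemma}\label{lem:g}
For $X>0$ let $g(X^{-3})=\pi X^{-1/2}\bigl(\Ai'(-X)^2+\Bi'(-X)^2\bigr)$. Then
\[
 1/g(y)\ge\pi\cA^2\sqrt\xi\,e^{-\sigma(y-j_0)/6}\qquad(y>0).
\]
\end{lemma}

\begin{proof}
By \cite[Eq.~9.11.4]{DLMF},
\[
 N(X):=\Ai(-X)^2+\Bi(-X)^2=\pi^{-3/2}\int_0^\infty s^{-1/2}e^{-Xs-s^3/12}\dd s .
\]
Airy's equation gives $\Ai'(-X)^2+\Bi'(-X)^2=\frac12N''+XN$. Hence
\[
 g(y)=\frac1{\sqrt\pi}\int_0^\infty s^{-1/2}\bigl(1+\tfrac12ys^2\bigr)
 e^{-s-ys^3/12}\dd s .
\]
Differentiate in $y$, and subtract
$\frac16\frac d{ds}(s^{5/2}e^{-s-ys^3/12})$ from the integrand. This gives
\[
 g'(y)=\frac1{12\sqrt\pi}\int_0^\infty s^{3/2}(1+s)e^{-s-ys^3/12}\dd s ,
\]
which is decreasing. So $g$ and $\log g$ are concave. At $X=\xi$ the Wronskian
relation reads $\Bi'(-\xi)=1/(\pi\cA)$. The definition of $g$ then gives
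$g(j_0)=1/(\pi\cA^2\sqrt\xi)$ and
\[
 (\log g)'(j_0)=-\frac{\xi^4}3\Bigl(2\pi\xi\cA\Bi(-\xi)-\frac1{2\xi}\Bigr)
 =\frac\sigma6 .
\]
The lemma is the tangent-line inequality for $\log g$ at $j_0$.
\end{proof}

\begin{lemma}[Height of the first maximum]\label{lem:height}
We have
\begin{equation}\label{eq:height}
 \Bigl(\frac{u(t_1)^2}{\cA^2}\Bigr)^6\ge\frac{64L^6}{j_0\kappa^6}\,e^{-Z-\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Put $v=-U'(t_1)>0$ and $X=\kappa^2v^{-2/3}=j^{-1/3}$. Consider
\[
 f(s)=\Psi(t_1+is),\qquad f_0(s)=(\Ai-i\Bi)(-X-iv^{1/3}s).
\]
These solve $f''=Pf$ and $f_0''=P_0f_0$, where $P(s)=Q(t_1+is)$ and
$P_0(s)=\kappa^2+ivs$. Since $(\Ai-i\Bi)(z)$ is a multiple of
$\Ai(e^{2\pi i/3}z)$, the functions $f_0$ and $f_0'$ decay exponentially. By
Lemma~\ref{lem:ray}, Lemma~\ref{lem:energy} applies to both $f$ and $f_0$.

Let $k=-f'(0)/f(0)$ and $k_0=-f_0'(0)/f_0(0)$. From $u'(t_1)=0$,
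\eqref{eq:wronskian} and the Airy Wronskian, we obtain
\begin{equation}\label{eq:k}
 u(t_1)^2=\frac{2L}\pi\re\frac1k,\qquad \re\frac1{k_0}=\frac1{\kappa\,g(j)} .
\end{equation}
The expansion $(\csc^2z)''=6\sum_{l\in\mathbb Z}(z-l\pi)^{-4}$ shows that
$|U''(t_1+is)|\le U''(t_1)$. Thus
$|P-P_0|\le\frac12U''(t_1)s^2+c\sec^2t_1$. Integrating
$(f'f_0-ff_0')'=(P-P_0)ff_0$ and using \eqref{eq:t1}, we find
\[
 |k-k_0|\le\int_0^\infty|P-P_0|\,e^{-2\kappa s}\dd s
 \le\kappa\Bigl(\frac h8+\frac\delta6\Bigr).
\]
In the right half-plane, the gradient of $\zeta\mapsto\log\re(1/\zeta)$ has length
$1/\re\zeta$. On the segment from $k_0$ to $k$ we have $\re\zeta\ge\kappa$. Hence
$\re(1/k)\ge e^{-h/8-\delta/6}\re(1/k_0)$. Now apply \eqref{eq:k} and
Lemma~\ref{lem:g}.
\end{proof}

To bound $\kappa^6e^Z$ from above, put
\[
 \lambda=\Lambda(t_1)/U(t_1),\qquad \cV(y)=4\lambda^2y^2(y-K).
\]

\begin{lemma}[Position of the first maximum]\label{lem:position}
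We have
\begin{equation}\label{eq:position}
 Z\le0.55+0.9\,U(t_1)/L^2\qquad\text{and}\qquad j_0\kappa^6e^Z\le\cV(L^2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:schwarz}, \eqref{eq:theta} and $\kappa^2\ge2L$,
\begin{equation}\label{eq:apriori}
 h+\tfrac34j\le\tfrac65\bigl(1+4U(t_1)/\kappa^4\bigr)
 \le\tfrac65\bigl(1+U(t_1)/L^2\bigr)\le2.4 .
\end{equation}
Since $Z\le\frac34(h+\frac34j)-0.35$ by \eqref{eq:sigma}, the first assertion
follows. The second says that $Z\le\log Y$, where $Y=\cV(L^2)/(j_0\kappa^6)$.

\smallskip
\emph{Step I: a majorant for the slope.} The ratio
\begin{equation}\label{eq:ratio}
 \frac\Lambda U=\frac{\sqrt A+\sqrt B\tan^2t}{A+B\tan^2t}
\end{equation}
is nondecreasing in $t$. By \eqref{eq:Uid}, $U'^2\le\cV(U)$ on $(0,t_1]$, with
equality at $t_1$. On this interval use the variable
$y=(U-L^2)/\kappa^2\in[-1,\infty)$. The inequality becomes
\begin{equation}\label{eq:slope}
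 U'^2/\kappa^6\le j_0Y\omega(y)^2,\qquad
 \omega(y)=(1+\varepsilon y)\sqrt{1+\gamma y},
\end{equation}
where $\varepsilon=\kappa^2/L^2$ and $\gamma=\kappa^2/(L^2-K)$ lie in $(0,1)$.
At $y=-1$ equality holds, and the left side has value $j$ and $y$-derivative $2h$.
Thus $2h\le j_0Y(\omega^2)'(-1)$. Put $\eta=\varepsilon+\gamma/2=\omega'(0)$.
As $\omega^2$ is convex on $[-1,\infty)$ and $\omega(0)=1$, we conclude that
\begin{equation}\label{eq:jh}
 j+2h\le j_0Y,\qquad h\le j_0\eta Y .
\end{equation}

\smallskip
\emph{Step II: an Airy test function.} On $(0,t_1]$ the function $u'^2+Qu^2$ has
derivative $Q'u^2\ge0$, and it tends to $0$ as $t\downarrow0$. So $\rho=u'/u$
satisfies $-\rho'=Q+\rho^2\ge0$. Also $Q\ge-\kappa^2y$, and
$|dy/dt|\le W:=\kappa\sqrt{j_0Y}\,\omega$ by \eqref{eq:slope}. Hence
\[
 W\frac{d\rho}{dy}\ge\rho^2-\kappa^2y .
\]
Moreover $\rho=0$ at $y=-1$, and $\rho=O(\sqrt y)$ as $y\to\infty$. Let
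$\chi(y)=\Ai(\xi y)/\cA$. Multiply by $\chi^2/W$ and integrate by parts over
$(-1,\infty)$:
\[
 \int\frac{-\kappa^2y\chi^2}W\le\int\Bigl(-2\rho\chi\chi'-\frac{\rho^2\chi^2}W\Bigr)
 \le\int W\chi'^2 .
\]
This says that $I_1\le YI_2$, where $I_1=\int(-y)\chi^2/\omega$ and
$I_2=j_0\int\omega\chi'^2$.

We have $j_0\chi''=y\chi$, $\chi(-1)=1$ and $\chi'(-1)=0$. Integrating the
identities $j_0(\chi^2)'''=4y(\chi^2)'+2\chi^2$ and
$j_0\chi'^2=\frac12j_0(\chi^2)''-y\chi^2$ against powers of $y$ gives
$\int\chi^2=1$ and
\begin{gather*}
 \int y\chi^2=-\frac13,\qquad\int y^2\chi^2=\frac{1+j_0}5,\qquad
 \int y^3\chi^2=-\frac17,\\
 j_0\int\chi'^2=\frac13,\qquad j_0\int y\chi'^2=\frac{3j_0-2}{10},\qquad
 j_0\int y^2\chi'^2=\frac17 .
\end{gather*}
Since $(1/\omega)'''<0$ on $[-1,\infty)$, Taylor's formula gives
$-y/\omega\ge-y+\eta y^2-\eta_2y^3$, where
$\eta_2=\varepsilon^2+\frac12\varepsilon\gamma+\frac38\gamma^2$. Also
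$\omega\le1+\eta y+\frac12\varepsilon\gamma y^2$. Therefore
\[
 I_1\ge\frac13+\frac{1+j_0}5\,\eta+\frac{\varepsilon\gamma}{14},\qquad
 I_2\le\frac13+\frac{3j_0-2}{10}\,\eta+\frac{\varepsilon\gamma}{14}<0.6 .
\]
Hence $I_1-I_2\ge(4-j_0)\eta/10\ge0.3\eta$, and
\begin{equation}\label{eq:Y}
 Y\ge1+\eta/2 .
\end{equation}

\smallskip
\emph{Step III: conclusion.} We have $h\le4(Y-1)$. For $Y\le2$ this follows from
\eqref{eq:jh} and \eqref{eq:Y}, and for $Y\ge2$ from \eqref{eq:apriori}. By
\eqref{eq:sigma} and \eqref{eq:jh},
\[
 Z=\sigma(j+2h-j_0)+(\tfrac34-2\sigma)h\le0.36(Y-1)+0.01h\le0.4(Y-1).
\]
For $1\le Y\le5$ this is at most $\log Y$, because $\log$ is concave and
$\log5>1.6$. For $Y\ge5$ the first assertion gives $Z\le1.45<\log Y$.
\end{proof}

\section{The lower bound, and proof of Theorem~\ref{thm:main}}\label{sec:lower}

\begin{theorem}\label{thm:lower}
If $n\ge1$ and $a>1$, then $u(t_1)^2>\cA^2\Phi_n(S)$.
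\end{theorem}

\begin{proof}
Let $J$ denote the right side of \eqref{eq:height}. We must show that
$J>\Phi_n(S)^6=\max\{S^2,S^3/(n+1)\}$.

Suppose first that $S\le7/2$, and put $\nu=U(t_1)/L^2\in(0,1)$. The first
inequality in \eqref{eq:position} gives
\[
 J\ge64(1-\nu)^{-3}e^{-0.55-0.9\nu-1/6}>64/e>\tfrac12(7/2)^3\ge\Phi_n(S)^6 .
\]

Now let $S>7/2$. If $b\ge1$, evaluate \eqref{eq:ratio} at
$\tan^2t=a/b>\tan^2t_1$. By concavity of $y\mapsto\sqrt{1-1/y}$,
\[
 \lambda\le\frac{\sqrt{1-1/a}+\sqrt{1-1/b}}{S-2}\le\frac2{\sqrt{S(S-2)}} .
\]
If $b<1$, then $\lambda^{-2}=A\ge(S-1)(S-2)\ge\frac12S(S-2)$. In both cases
$e^{-\delta}\lambda^{-2}\ge\frac14S(S-2)$. Furthermore $\sqrt K\ge S-2$, so
$L^2-K\le4(n+1)(n+S-1)$. The second inequality in \eqref{eq:position} now gives
\[
 J\ge\frac{16L^2e^{-\delta}}{\lambda^2(L^2-K)}\ge\frac{4L^2S(S-2)}{L^2-K}
 \ge\max\Bigl\{4S(S-2),\ \frac{L^2S(S-2)}{(n+1)(n+S-1)}\Bigr\}.
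\]
The first entry exceeds $S^2$. The second exceeds $S^3/(n+1)$, because
$L^2/(n+S-1)$ increases with $n$, and
$(S+2)^2(S-2)-S^3=2S^2-4S-8>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last inequality in \eqref{eq:main} holds since $a\le S$. The other two follow
from Lemma~\ref{lem:zero} if $n=0$, from Proposition~\ref{prop:square} if $n\ge1$
and $a\le1$, and from Theorems~\ref{thm:upper} and~\ref{thm:lower} otherwise.

For $(\alpha,\beta)=(\frac12,-\frac12)$ we have $S=1$ and
$u=\sqrt{2/\pi}\,\sin(2n+1)t$. So the value $2/\pi$ is attained, as was noted in
\cite{BaiLi}.

For the infimum, let $\varphi_n$ be the $n$th $L^2(\mathbb R)$-normalised Hermite
function. Fix $n$ and let $\alpha\to\infty$. The weight $(1-y^2/\alpha)_+^\alpha$
tends to $e^{-y^2}$, together with all its moments. Hence
$\alpha^{-1/4}F_{n,\alpha,\alpha}(y/\sqrt\alpha)\to|\varphi_n(y)|$ locally
uniformly, and the zeros of the polynomial factors converge. These functions are
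log-concave beyond those zeros, so the maxima converge as well. Thus
\[
 \lim_{\alpha\to\infty}\frac{M_n(\alpha,\alpha)}{\Phi_n(2\alpha+1)}
 =\frac{(n+1)^{1/6}}{\sqrt2}\max_{\mathbb R}\varphi_n^2 .
\]
It is a classical consequence of the Plancherel--Rotach formulas that
$\max|\varphi_n|\sim2^{1/4}\cA\,n^{-1/12}$; see
\cite[Thm.~8.22.9 and \S8.91]{Szego}. The right side therefore tends to $\cA^2$ as
$n\to\infty$.
\end{proof}

\section{The sharp EMN constant}\label{sec:EMN}

\begin{proof}[Proof of Theorem~\ref{thm:EMN}]
Recall that $\alpha\ge\beta$. Let $n\ge1$. Since
$(a+1)/2\le\frac54\max\{1,\alpha\}$, Proposition~\ref{prop:square} and
Theorem~\ref{thm:upper} give
\[
 M_n\le\frac{\sqrt5}\pi\max\{1,\alpha\}^{1/2},\qquad
 \frac{\sqrt5}\pi<0.712<C_0 .
\]

Let $n=0$, and note that $C_0=D(\frac{1+\sqrt3}2)$. If $\alpha\le\sqrt3/2$, then
$M_0\le D(a)\le C_0$ by Lemma~\ref{lem:zero}. Equality holds at
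$(\alpha,\beta)=(\frac{\sqrt3}2,-\frac12)$, where $\alpha^2+\beta^2=1$.

Suppose that $\alpha>\sqrt3/2$. In this range
$D'(a)/D(a)<1/(2\alpha+1)\le2\alpha/(4\alpha^2+1)$, and integration gives
\[
 M_0\le D(a)\le C_0\,(\alpha^2+\tfrac14)^{1/4}.
\]
This suffices if $|\beta|\ge\frac12$. Otherwise $0<b<1$ and
$\beta^2=\frac14-c$, where $c=b(1-b)\le\frac14$. Since $a>\frac43$, we may restrict
the integral in \eqref{eq:zero} to $[0,b]\times[b,\frac43]$. By Jensen's
inequality it is at least
\[
 \frac{3b(4-3b)}{(3b+2)(6b+7)}\ge\frac c3 .
\]
The last inequality is equivalent to
$(3b-2)^2(2b+\frac{13}3)+\frac{14}3-2b\ge0$. Finally $e^{-4c/3}\le1-c$ for
$0\le c\le\frac14$, and $\alpha^2+\frac14\ge1$. Hence
\[
 M_0^4\le C_0^4\,(\alpha^2+\tfrac14)(1-c)\le C_0^4\,(\alpha^2+\beta^2).\qedhere
\]
\end{proof}

\end{document}
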